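\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Qbar}{\overline Q}
\allowdisplaybreaks

\title{Queue-size scaling of max-weight policies in input-queued switches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the total backlog of an $n\times n$ input-queued switch with load $\rho$ under the max-weight policy. Shah, Tsitsiklis and Zhong asked whether it is of order $n/(1-\rho)$, up to logarithms. This was known for $1-\rho$ below about $n^{-4}$.
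For uniform traffic with $\rho\ge1/2$ and any tie-breaking rule, we bound the mean backlog by $n/(1-\rho)+O\big(n^2\log\frac1{1-\rho}\big)$. The answer is thus positive whenever $1-\rho=O(1/n)$.
For a class of non-uniform traffic and all loads above a fixed threshold, we show that the worst case over tie-breaking rules is $n/(1-\rho)+n^2$, up to a factor $\log n$ on the second term. The answer is thus negative in general.
The upper bounds tolerate bounded errors in the weights. They rest on a family of quadratic Lyapunov functions, one for each level set of the drift.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{input-queued switch} has $n$ inputs, $n$ outputs, and one queue for each input--output pair. In each time slot the scheduler chooses a matching between inputs and outputs, and one packet leaves each matched queue. The model describes crossbars in routers and data centers, and is a standard test case for scheduling in stochastic networks. Its \emph{load} $\rho$ is the largest total arrival rate at a port.
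The \emph{Max-Weight} policy chooses a matching with the largest total queue length. It needs no knowledge of the arrival rates, and it is stable for every $\rho<1$ \cite{TE92,MMAW99}. The proof uses the sum of the squared queue lengths as a Lyapunov function, and also shows that the mean total backlog is $O(n^2/(1-\rho))$, see \cite{LMNM01,SK02}. Under uniform traffic, on the other hand, every policy has a backlog $\Omega(n/(1-\rho))$. Shah, Tsitsiklis and Zhong \cite{STZ11} asked whether the smaller order is attained, ignoring logarithmic factors, either by an optimal policy or by Max-Weight.

Most of the later work designs new policies. Shah, Walton and Zhong \cite{SWZ14} emulate a product-form network and obtain $O(n/(1-\rho)+n^3)$. Batching policies, which go back to \cite{NMC07}, were refined for uniform traffic in \cite{STZ16} and \cite{XZ20}. Most recently, Ameen and Wang \cite{AW26} obtained in this way, for each $k\ge2$, the order $n(1-\rho)^{-2^k/(2^k-1)}$ up to a logarithm.
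Less is known about Max-Weight itself. Maguluri and Srikant \cite{MS16} computed its heavy-traffic limit with the drift method of \cite{ES12}, and \cite{MBS18} treats switche's in which only some ports are saturated. For uniform traffic, the bound in \cite{MS16} is $O\big(n/(1-\rho)+n^{5-1/r}(1-\rho)^{-1/r}\big)$ for each integer $r\ge2$. It has the conjectured order when $1-\rho=O(n^{-a})$ with $a>4$. At the much studied load $\rho=1-1/n$, where the conjectured order is $n^2$, the best bound we know of for Max-Weight is still $O(n^3)$.

This paper addresses the Max-Weight half of the question. Our model of errors in the weights follows the work of Jonckheere, Moyal, Ram\'irez and Soprano-Loto \cite{JMRS20} on a different model, stochastic matching on a graph. They show that the plain sum of squares remains a Lyapunov function when a max-weight policy works with noisy and biased queue lengths, at the price of an additive term in the drift. They then turn this drift inequality, and others built on it, into explicit moment bounds. We allow bounded errors of this kind in the switch. Our new step is to apply the classical quadratic inequality around every level set of the drift, and not only around the empty state.

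\subsection*{Contributions}
We first show that the drift of the sum of squares has an exponential tail at scale $n$, for every traffic matrix (Corollary \ref{cor:tail}). Combining this with a second Lyapunov function gives the following.

\begin{itemize}
\item For uniform traffic with $\rho\ge1/2$, and any tie-breaking rule, the mean backlog of Max-Weight is at most
\[
\frac{n}{1-\rho}+n^2\Big(10\log\frac1{1-\rho}+18\Big).
\]
This proves the conjectured scaling up to a factor $\log n$ when $1-\rho=O(1/n)$, and up to a constant when $1-\rho=O(1/(n\log n))$. At $\rho=1-1/n$ the bound is $O(n^2\log n)$.
\item When all rates are at least a constant times $1/n$ and the \emph{average} port load stays away from one, the backlog is $O(n/(1-\rho)+n^2\log n)$.
\item In this second class the term $n^2$ is necessary. We construct rates and a deterministic tie-breaking rule for which Max-Weight has backlog $\Omega(n/(1-\rho)+n^2)$, for every $\rho$ above an absolute constant.
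\end{itemize}

So Max-Weight with arbitrary tie-breaking does not have the conjectured scaling in general, and in the second class we determine its worst-case order up to a logarithm. We do not settle the case of uniform traffic with $1-\rho\gg1/n$; see Section \ref{sec:comparison}.

Several other ideas are borrowed. The second Lyapunov function for balanced traffic is that of \cite{MS16}, and the one for unbalanced traffic is a shifted version of the cone projection of \cite{MBS18}. Measuring distances to points other than the minimizer, at the cost of a logarithm, is a device from the last-iterate analysis of stochastic gradient descent \cite{SZ13,HLPR19}. Deriving geometric tails from a family of truncated Lyapunov functions follows \cite{BGT01}. Our lower bound starves a group of queues through ill-timed service, as in the instability examples for maximum-size matching \cite{MMAW99,KZM03}.

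\subsection*{Outline of the paper.}
Section \ref{sec:model} defines the model. The results are stated in Section \ref{sec:results}: the drift inequality in Subsection \ref{sub:quadratic}, the upper bounds in Subsection \ref{sub:upper}, and the lower bounds in Subsection \ref{sub:lower}. Section \ref{sec:comparison} compares them with earlier bounds and lists what remains open. Section \ref{sec:proofs} contains the proofs.

\section{The model}\label{sec:model}

\subsection{Notation}
For real $n\times n$ matrices we write $\la M,M'\ra=\sum_{i,j}M_{ij}M'_{ij}$ and $\|M\|^2=\la M,M\ra$. The row and column sums of $M$ are $R_i(M)$ and $C_j(M)$, and $|M|$ is the sum of all its entries. For a vector $a$ we put $a(\mathcal I)=\sum_{i\in\mathcal I}a_i$ and $|a|=\sum_ia_i$. Inequalities between matrices are entrywise, and logarithms are natural.

A \emph{matching} is a $0$--$1$ matrix whose row and column sums are at most one. Let
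\[
h(M)=\max\{\la M,S\ra: S\text{ is a matching}\}.
\]
We use two classical facts (see \cite{Sch03}). First, a non-negative matrix with row and column sums at most one is a convex combination of matchings. Second, by linear programming duality,
\begin{equation}\label{eq:duality}
h(M)=\min\big\{|a|+|b|:\ a,b\in\R_+^n,\ a_i+b_j\ge M_{ij}\text{ for all }i,j\big\}.
\end{equation}

\subsection{A switch under a generalized Max-Weight policy}
Let $Q_t$ be the matrix of queue lengths at the start of slot $t$, with $Q_0=0$. The scheduler picks a matching $S_t\le Q_t$, and
\[
Q_{t+1}=Q_t-S_t+A_t .
\]
The entries of $A_t$ are independent Bernoulli variables with means $\lambda_{ij}$. They are independent of the $\sigma$-field $\F_t$, which contains the whole past and the decision $S_t$. The \emph{load} of input $i$ is $R_i(\lambda)$, and that of output $j$ is $C_j(\lambda)$. We assume that the largest of these loads, $\rho$, is less than one, and set
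\[
\eps=1-\rho,\qquad \eps_i=1-R_i(\lambda),\qquad \eps'_j=1-C_j(\lambda),\qquad \sigma^2=\sum_{i,j}\lambda_{ij}(1-\lambda_{ij}).
\]
Traffic is \emph{uniform} if $\lambda_{ij}=\rho/n$ for all $i,j$. A port is \emph{idle} in slot $t$ if $S_t$ does not use it. The number of idle inputs, which is also the number of idle outputs, is $u_t=n-|S_t|$.

Fix $B\ge0$. In the spirit of \cite{JMRS20}, a policy is a \emph{Max-Weight policy with error $B$} if, in every slot, $\la W_t,S_t\ra=h(W_t)$ for some real matrix $W_t$ that vanishes on the empty queues and differs from $Q_t$ by at most $B$ in each entry. The errors and the tie-breaking may depend on the past in any way. Throughout,
\[
\theta=(1+2B)\,n .
\]

\begin{remark}
The case $B=0$ is the classical \textbf{Max-Weight} policy, with an arbitrary tie-breaking rule. Positive $B$ covers bounded measurement errors and bounded rewards attached to the queues.
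\end{remark}

For a process $(Y_t)$ and a horizon $\tau\geq1$, write $\E_\tau Y=\frac1\tau\sum_{t<\tau}\E Y_t$, and define $\PP_\tau$ in the same way. We measure performance by the mean backlog
\[
\Qbar=\limsup_{\tau\to\infty}\E_\tau|Q| .
\]

\subsection{Markov representation}\label{sub:markov}
Suppose that $B=0$ and that ties are broken by a rule, possibly randomized, that depends only on the current state. Then $(Q_t)$ is a Markov chain. The empty state is aperiodic and can be reached from every state. By Foster's criterion, applied to Proposition \ref{ppn:drift} below with $\ell=0$, the chain has a unique stationary law, and this law has a finite mean. In this case $\Qbar$ is the stationary mean of $|Q|$. Only the lower bound uses this representation.

\section{Results}\label{sec:results}

\subsection{Quadratic Lyapunov functions}\label{sub:quadratic}

For $Z\in\R_+^{n\times n}$ let
\[
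f(Z)=h(Z)-\la\lambda,Z\ra .
\]
Under Max-Weight, $-2f$ is the first-order drift of the sum of squares. Since $\la\lambda,Z\ra\le\rho\,h(Z)$ and $|Z|\le n\,h(Z)$, we have $f(Z)\ge\eps|Z|/n$. For $\ell\ge0$ define
\[
V_\ell(Q)=\min\big\{\|Q-Z\|^2:\ Z\in\R_+^{n\times n},\ f(Z)\le\ell\big\}.
\]
In particular $V_0(Q)=\|Q\|^2$.

\begin{ppn}\label{ppn:drift}
Under any Max-Weight policy with error $B$, for all $\ell\ge0$ and $t\geq0$,
\[
\E\big[V_\ell(Q_{t+1})-V_\ell(Q_t)\,\big|\,\F_t\big]\le-2\big(f(Q_t)-\ell\big)^++2\theta\,\one\{f(Q_t)>\ell-2n\}.
\]
\end{ppn}

\begin{cor}\label{cor:tail}
For all integers $k\ge0$ and $\tau\ge1$,
\[
\E_\tau\big(f(Q)-5k\theta\big)^+\le\theta\,e^{-k}.
\]
\end{cor}

The case $k=0$ gives the classical bound $\Qbar\le n\theta/\eps$. The use of the larger values of $k$ is that $f$ also measures how far $Q_t$ is from a sum of an input price and an output price.

\begin{ppn}\label{ppn:prices}
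Under any Max-Weight policy with error $B$, in every slot there are vectors $a,b\in\R_+^n$ and a matrix $D\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] $(Q_t)_{ij}=a_i+b_j+B-D_{ij}$ for all $i,j$.
\item[(ii)] $a_i=0$ for every idle input $i$, and $b_j=0$ for every idle output $j$.
\item[(iii)] $\la\lambda,D\ra+\sum_i\eps_ia_i+\sum_j\eps'_jb_j\le f(Q_t)+2Bn$.
\end{enumerate}
\end{ppn}

\subsection{Upper bounds}\label{sub:upper}

We begin with balanced traffic, which is the setting of \cite{MS16}.

\begin{thm}\label{thm:balanced}
Suppose that every port has load $\rho$, and that $\lambda_{ij}\ge\kappa/n$ for all $i,j$ and some $\kappa>0$. Under any Max-Weight policy with error $B$,
\[
\Qbar\le\Big(1-\frac1{2n}\Big)\frac{\sigma^2}{1-\rho}+\frac{(1+2B)\,n^2}{\kappa}\Big(5\log\frac1{1-\rho}+9\Big).
\]
\end{thm}

The first term is the exact heavy-traffic asymptotic found in \cite{MS16}. The reason for the second is as follows. The Lyapunov function of \cite{MS16} has an error term only in slots with idle ports, and we bound this term by a multiple of $u_t(f(Q_t)+Bn)$. A port is idle a fraction $\eps$ of the time, so it is enough to control $f$ outside a fraction $\eps$ of the slots. Corollary \ref{cor:tail} does this.

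\begin{cor}\label{cor:uniform}
For uniform traffic with $\rho\ge1/2$, Max-Weight with any tie-breaking rule satisfies
\[
\frac{\rho(n-\rho)}{2(1-\rho)}\le\Qbar\le\frac{\rho(n-\rho)}{1-\rho}+n^2\Big(10\log\frac1{1-\rho}+18\Big),
\]
and the lower bound holds for every policy. Consequently, as $n\to\infty$:
\begin{enumerate}
\item[(i)] if $1-\rho=O(1/n)$, then $\Qbar=O\big(n\log n/(1-\rho)\big)$;
\item[(ii)] if $1-\rho=O(1/(n\log n))$, then $\Qbar=\Theta\big(n/(1-\rho)\big)$;
\item[(iii)] if $1-\rho=o(1/(n\log n))$, then Max-Weight is within a factor $2+o(1)$ of the best policy.
\end{enumerate}
\end{cor}

We next allow the ports to have different loads. For $\kappa\in(0,1)$, let $\mathcal H_\kappa(n,\rho)$ be the set of rate matrices with load $\rho$ such that
\[
\lambda_{ij}\ge\kappa/n\ \text{ for all }i,j,\qquad\text{and}\qquad|\lambda|\le(1-\kappa)\,n .
\]
This is traffic with hot spots. The average port load is at most $1-\kappa$, but individual ports may be arbitrarily close to saturation, each at its own rate.

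\begin{thm}\label{thm:hot}
Let $\lambda\in\mathcal H_\kappa(n,\rho)$. Under any Max-Weight policy with error $B$,
\[
\Qbar\le\frac{6n}{1-\rho}+\frac{40(1+2B)\,n^2}{\kappa^2}\Big(\log\frac{(1+2B)\,n}{\kappa^2}+4\Big).
\]
\end{thm}

\subsection{Lower bounds}\label{sub:lower}

The following bound is standard (see \cite{STZ11}). We state it for reference.

\begin{ppn}\label{ppn:universal}
Under any policy, every input $i$ satisfies
\[
\liminf_{\tau\to\infty}\E_\tau R_i(Q)\ge\frac1{2\eps_i}\sum_j\lambda_{ij}(1-\lambda_{ij}).
\]
\end{ppn}

Our main lower bound concerns the exact policy, $B=0$.

\begin{thm}\label{thm:lower}
Let $\kappa=10^{-5}$, $n\ge48$ and $\rho\in[1-\kappa/2,1)$. There are a matrix $\lambda\in\mathcal H_\kappa(n,\rho)$ and a deterministic tie-breaking rule, depending only on the current queue lengths, for which Max-Weight has
\[
\Qbar\ge\frac{n}{50(1-\rho)}+\kappa\,n^2 .
\]
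\end{thm}

Theorems \ref{thm:hot} and \ref{thm:lower} together give the worst-case order.

\begin{cor}\label{cor:sharp}
Let $\kappa$, $n$ and $\rho$ be as in Theorem \ref{thm:lower}. Let $\mathcal Q(n,\rho)$ be the supremum of $\Qbar$ under Max-Weight, over $\lambda\in\mathcal H_\kappa(n,\rho)$ and over all tie-breaking rules. There are absolute constants $c,C>0$ such that
\[
c\Big(\frac n{1-\rho}+n^2\Big)\le\mathcal Q(n,\rho)\le C\Big(\frac n{1-\rho}+n^2\log n\Big).
\]
\end{cor}

Thus $\mathcal Q(n,\rho)$ is within a power of $\log n$ of $n/(1-\rho)$ if and only if $n(1-\rho)$ is bounded by a power of $\log n$. At a fixed load the conjectured order is exceeded by a factor of order $n$.

\begin{remark}[Positive error]
For an integer $B\ge1$, a term $Bn^2$ is needed in Theorem \ref{thm:balanced} even for uniform traffic. Give each non-empty queue its length minus $B$ as weight, and never serve a queue of non-positive weight. A queue that has reached length $B$ then never falls below it, so $\Qbar\ge Bn^2$.
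\end{remark}

\section{Comparison with earlier bounds}\label{sec:comparison}

\subsection{Uniform traffic}
The table lists upper bounds on the mean backlog at $\rho=1-1/n$, where every policy has $\Qbar\ge(1/2-o(1))n^2$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Policy & Order & Source\\
\hline
Max-Weight & $n^3$ & \cite{LMNM01,SK02}\\
Product-form emulation & $n^3$ & \cite{SWZ14}\\
Batching & $n^{5/2}\log n$ & \cite{STZ16}\\
Batching & $n^{7/3}\log n$ & \cite{XZ20}\\
Recursive batching, $k$ fixed & $n^{2+1/(2^k-1)}\log n$ & \cite{AW26}\\
Max-Weight & $n^2\log n$ & Corollary \ref{cor:uniform}\\
\hline
\end{tabular}
\end{center}

The order $n/(1-\rho)$, with no logarithm, was obtained in \cite{SWZ14} for $1-\rho=O(n^{-2})$ with a policy built for the purpose, and in \cite{MS16} for $1-\rho=O(n^{-a})$, $a>4$, with Max-Weight. Corollary \ref{cor:uniform} gives it for $1-\rho=O(1/(n\log n))$. When $1-\rho$ is polynomially larger than $1/n$, the bounds of \cite{AW26} for batching are smaller than ours for Max-Weight.

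\subsection{What remains open}
The rule in Theorem \ref{thm:lower} is adversarial, and the traffic there is not uniform. We do not know whether Max-Weight has the conjectured scaling for $1-\rho\gg1/n$ when traffic is uniform, or when ties are broken uniformly at random. Our upper bounds require all rates to be at least of order $1/n$, and they do not cover every profile of port loads. We also do not know whether their logarithmic factors are needed.

\section{Proofs}\label{sec:proofs}

At any fixed time the queue lengths are bounded, so all expectations at finite times are finite. We write $I_i$ and $J_j$ for the indicators that input $i$ and output $j$ are idle in slot $t$, and $\Delta=A_t-S_t$. Then
\begin{equation}\label{eq:rowdrift}
\E[R_i(\Delta)\,|\,\F_t]=I_i-\eps_i,\qquad \E[C_j(\Delta)\,|\,\F_t]=J_j-\eps'_j .
\end{equation}

\subsection{Proof of Proposition \ref{ppn:drift}}
A matching has at most $n$ non-zero entries, so
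\[
\la Q_t,S_t\ra\ge h(W_t)-Bn\ge h(Q_t)-2Bn .
\]
Let $Z\ge0$ be $\F_t$-measurable. Then $\la Z,S_t-\lambda\ra\le f(Z)$. Also $\|\Delta\|^2\le|A_t|+|S_t|$, which has conditional mean at most $2n$. Hence
\begin{align}
\E\big[\|Q_{t+1}-Z\|^2\,\big|\,\F_t\big]-\|Q_t-Z\|^2
&=2\la Q_t-Z,\lambda-S_t\ra+\E\big[\|\Delta\|^2\,\big|\,\F_t\big]\notag\\
&\le-2\big(f(Q_t)-f(Z)\big)+2\theta.\label{eq:anyZ}
\end{align}
There are three cases.

If $f(Q_t)>\ell$, let $Z$ attain the minimum in $V_\ell(Q_t)$. Since $f(Z)\le\ell$ and $V_\ell(Q_{t+1})\le\|Q_{t+1}-Z\|^2$, the drift of $V_\ell$ is at most $-2(f(Q_t)-\ell)+2\theta$.

If $\ell-2n<f(Q_t)\le\ell$, then $V_\ell(Q_t)=0$. Taking $Z=Q_t$ in \eqref{eq:anyZ} bounds the drift by $2\theta$.

Finally, suppose that $f(Q_t)\le\ell-2n$. The function $h$ is monotone and subadditive, and $A_t$ is a $0$--$1$ matrix, so $h(Q_{t+1})\le h(Q_t)+n$. Moreover $\la\lambda,Q_{t+1}\ra\ge\la\lambda,Q_t\ra-n$. Thus $f(Q_{t+1})\le\ell$, and $V_\ell$ vanishes at both times. \qed

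\subsection{Proof of Corollary \ref{cor:tail}}
Put $\psi(\ell)=\E_\tau(f(Q)-\ell)^+$. Sum the inequality of Proposition \ref{ppn:drift} over $t<\tau$. As $V_\ell\ge0$ and $V_\ell(Q_0)=0$, we get
\[
\psi(\ell)\le\theta\,\PP_\tau\big(f(Q)>\ell-2n\big)\qquad\text{for all }\ell\ge0 .
\]
In particular $\psi(0)\le\theta$. Since $n\le\theta$, Markov's inequality gives
\[
\psi(\ell+5\theta)\le\theta\,\PP_\tau\big(f(Q)>\ell+3\theta\big)\le\psi(\ell)/3 .
\]
By induction, $\psi(5k\theta)\le\theta\,3^{-k}\le\theta e^{-k}$. \qed

\subsection{Proof of Proposition \ref{ppn:prices}}
Let $(a,b)$ attain the minimum in \eqref{eq:duality} for $M=W_t$, and define $D$ by (i). Then $D\ge0$, because $(Q_t)_{ij}\le(W_t)_{ij}+B\le a_i+b_j+B$. Next,
\[
|a|+|b|=\la W_t,S_t\ra\le\sum_i(1-I_i)a_i+\sum_j(1-J_j)b_j ,
\]
which forces (ii). Finally, by (i), the left side of (iii) equals $|a|+|b|+B|\lambda|-\la\lambda,Q_t\ra$. We conclude using $|a|+|b|=h(W_t)\le h(Q_t)+Bn$ and $|\lambda|\le n$. \qed

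\subsection{Proof of Theorem \ref{thm:balanced}}
Consider the quadratic form
\[
\Phi(M)=\sum_iR_i(M)^2+\sum_jC_j(M)^2-\frac{|M|^2}n .
\]
Let $\Pi$ be the orthogonal projection onto the space of matrices of the form $(x_i+y_j)_{i,j}$. Its entries are $(\Pi M)_{ij}=R_i(M)/n+C_j(M)/n-|M|/n^2$, and therefore
\begin{equation}\label{eq:proj}
\Phi(M)=n\|\Pi M\|^2\ge0 .
\end{equation}
For any $\lambda$, independence of the arrivals and \eqref{eq:rowdrift} give
\begin{equation}\label{eq:noise}
\E[\Phi(\Delta)\,|\,\F_t]=\E\Phi(A_t-\lambda)+\Phi(\lambda-S_t)\le\Big(2-\frac1n\Big)\sigma^2+\sum_i(I_i-\eps_i)^2+\sum_j(J_j-\eps'_j)^2 .
\end{equation}

Here all $\eps_i$ and $\eps'_j$ equal $\eps$, so the last two sums add up to at most $2u_t+2n\eps^2$. Also $\E[|\Delta|\,|\,\F_t]=u_t-n\eps$. Expanding $\Phi(Q_t+\Delta)$, we obtain
\begin{equation}\label{eq:Phidrift}
\E[\Phi(Q_{t+1})-\Phi(Q_t)\,|\,\F_t]\le-2\eps|Q_t|+2\Gamma_t+\Big(2-\frac1n\Big)\sigma^2+2u_t+2n\eps^2,
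\end{equation}
where
\[
\Gamma_t=\sum_iI_iR_i(Q_t)+\sum_jJ_jC_j(Q_t)-\frac{u_t|Q_t|}n .
\]

We bound $\Gamma_t$ with Proposition \ref{ppn:prices}. An idle input has $R_i(Q_t)\le|b|+Bn$, and an idle output has $C_j(Q_t)\le|a|+Bn$. Moreover
\[
\frac{|Q_t|}n=|a|+|b|+Bn-\frac{|D|}n .
\]
There are exactly $u_t$ idle inputs and $u_t$ idle outputs, so the prices cancel and $\Gamma_t\le u_t(Bn+|D|/n)$. Since $\lambda_{ij}\ge\kappa/n$, part (iii) gives $|D|/n\le(f(Q_t)+2Bn)/\kappa$. Using $\kappa\le1$ and $3Bn+1\le3\theta/2$, we find
\begin{equation}\label{eq:Gamma}
\Gamma_t+u_t\le\frac{u_t}\kappa\Big(f(Q_t)+\frac{3\theta}2\Big).
\end{equation}

It remains to average over time. Proposition \ref{ppn:drift} with $\ell=0$ gives $\E\|Q_\tau\|^2\le2\theta\tau$, hence $\E|Q_\tau|=o(\tau)$. It follows that
\[
\E_\tau u=n\eps+\frac{\E|Q_\tau|}\tau\longrightarrow n\eps .
\]
Take $k=\lceil\log(1/\eps)\rceil$. Since $u_t\le n$, we have $u_tf(Q_t)\le5k\theta\,u_t+n\,(f(Q_t)-5k\theta)^+$. Corollary \ref{cor:tail} then yields
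\[
\limsup_{\tau\to\infty}\E_\tau\big[u\,f(Q)\big]\le(5k+1)\,\theta n\eps .
\]
Now sum \eqref{eq:Phidrift} over $t<\tau$, using $\Phi\geq0$, $\Phi(Q_0)=0$ and \eqref{eq:Gamma}. Dividing by $2\eps\tau$ and letting $\tau\to\infty$,
\[
\Qbar\le\Big(1-\frac1{2n}\Big)\frac{\sigma^2}\eps+\frac{n\theta}\kappa\Big(5k+\frac52\Big)+n\eps .
\]
The theorem follows from $k\le\log(1/\eps)+1$ and $n\eps\le n\theta/\kappa$. \qed

\subsection{Proof of Corollary \ref{cor:uniform}}
Here $\sigma^2=\rho(n-\rho)$. The upper bound is Theorem \ref{thm:balanced} with $\kappa=1/2$ and $B=0$. The lower bound is Proposition \ref{ppn:universal}, summed over the inputs. Put $s=n\eps$. The ratio of the second term of the upper bound to $n/\eps$ is
\[
O\big(s\log n+s\log(e/s)\big).
\]
The quantity $s\log(e/s)$ is at most one, and it tends to zero as $s\to0$. This gives (i)--(iii). \qed

\subsection{Proof of Theorem \ref{thm:hot}}
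Let $\mathcal I=\{i:\eps_i<\kappa/2\}$ and $\mathcal J=\{j:\eps'_j<\kappa/2\}$ be the heavily loaded ports. We have $\sum_i\eps_i=\sum_j\eps'_j\ge\kappa n$, and each term is at most one. So each of $\mathcal I$ and $\mathcal J$ has at most $\gamma n$ elements, where $\gamma=1-\kappa/2$. Proposition \ref{ppn:prices}(iii) gives
\begin{equation}\label{eq:cold}
\frac{|D|}n+a(\mathcal I^c)+b(\mathcal J^c)\le\frac2\kappa\big(f(Q_t)+2Bn\big).
\end{equation}
Set
\[
k=\Big\lceil\log\frac{8\theta}{\kappa^2}\Big\rceil,\qquad\ell=5k\theta,\qquad\Lambda_0=\frac{4(\ell+2Bn)}{\kappa^2},\qquad\Lambda=\Lambda_0+Bn .
\]

\emph{Step 1: the Lyapunov function.}
Let $\mathcal K$ be the cone of matrices $M=(x_i+y_j)_{i,j}$, where $x,y\in\R_+^n$ vanish outside $\mathcal I$ and $\mathcal J$ respectively. Define
\[
\Psi(Q)=\max_{M\in\mathcal K}\phi_Q(M),\qquad\phi_Q(M)=2\la Q,M\ra-\frac{2\Lambda}n|M|-\|M\|^2 .
\]
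Then $\Psi\ge0$ and $\Psi(0)=0$. In terms of $x$ and $y$,
\[
\phi_Q(M)=2\sum_ix_i\big(R_i(Q)-\Lambda\big)+2\sum_jy_j\big(C_j(Q)-\Lambda\big)-n\sum_ix_i^2-n\sum_jy_j^2-2|x||y| .
\]
From now on let $M^*=(x_i+y_j)_{i,j}$ be the maximizer for $Q=Q_t$. The first-order conditions are
\begin{equation}\label{eq:kkt}
nx_i=\big(R_i(Q_t)-\Lambda-|y|\big)^+\quad(i\in\mathcal I),\qquad ny_j=\big(C_j(Q_t)-\Lambda-|x|\big)^+\quad(j\in\mathcal J).
\end{equation}
Since $\mathcal K$ is convex, $\phi_{Q_t}(M)\le\Psi(Q_t)-\|M-M^*\|^2$ for all $M\in\mathcal K$. Moreover $M-M^*$ lies in the range of $\Pi$. Hence
\begin{align*}
\phi_{Q_t+\Delta}(M)&\le\Psi(Q_t)+2\la\Delta,M^*\ra+2\la\Pi\Delta,M-M^*\ra-\|M-M^*\|^2\\
&\le\Psi(Q_t)+2\la\Delta,M^*\ra+\|\Pi\Delta\|^2 .
\end{align*}
By \eqref{eq:proj} and \eqref{eq:noise}, $\E[\|\Pi\Delta\|^2\,|\,\F_t]\le4$. With \eqref{eq:rowdrift}, this gives
\begin{equation}\label{eq:Psidrift}
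\E[\Psi(Q_{t+1})-\Psi(Q_t)\,|\,\F_t]\le-2\eps\big(|x|+|y|\big)+2\sum_iI_ix_i+2\sum_jJ_jy_j+4 .
\end{equation}

\emph{Step 2: the idle ports.}
Put $z=|b|-\Lambda_0-|y|$. By Proposition \ref{ppn:prices}(i) and \eqref{eq:kkt},
\begin{equation}\label{eq:xi}
nx_i\le na_i+z^+\qquad(i\in\mathcal I).
\end{equation}
Summing over $\mathcal I$ gives $|x|\le|a|+z^+$. For $j\in\mathcal J$ we then have
\[
ny_j\ge nb_j+|a|-C_j(D)-\Lambda_0-|x|\ge nb_j-C_j(D)-\Lambda_0-z^+ .
\]
Summing over $\mathcal J$ gives $|y|\ge b(\mathcal J)-|D|/n-\gamma(\Lambda_0+z^+)$, that is,
\[
z\le b(\mathcal J^c)+\frac{|D|}n-(1-\gamma)\Lambda_0+\gamma z^+ .
\]
If $z>0$, then \eqref{eq:cold} and $1-\gamma=\kappa/2$ imply
\[
z\le\frac4{\kappa^2}\big(f(Q_t)+2Bn\big)-\Lambda_0=\frac4{\kappa^2}\big(f(Q_t)-\ell\big).
\]
An idle input has $a_i=0$, so \eqref{eq:xi} shows that
\[
\sum_iI_ix_i\le z^+\le\frac4{\kappa^2}\big(f(Q_t)-\ell\big)^+ .
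\]
By symmetry the last expression also bounds $\sum_jJ_jy_j$. We insert both bounds in \eqref{eq:Psidrift}, sum over $t<\tau$, and use Corollary \ref{cor:tail}:
\begin{equation}\label{eq:xy}
\eps\,\E_\tau\big(|x|+|y|\big)\le2+\frac{8\theta}{\kappa^2}e^{-k}\le3 .
\end{equation}

\emph{Step 3: the backlog.}
By \eqref{eq:kkt}, each of $\sum_{i\in\mathcal I}R_i(Q_t)$ and $\sum_{j\in\mathcal J}C_j(Q_t)$ is at most $n(|x|+|y|+\Lambda)$. The queues in $\mathcal I^c\times\mathcal J^c$ hold at most $n\big(a(\mathcal I^c)+b(\mathcal J^c)\big)+Bn^2$ packets. We now use \eqref{eq:cold}, \eqref{eq:xy}, $\E_\tau f(Q)\le\theta$ and $2Bn\le\theta$:
\[
\E_\tau|Q|\le\frac{6n}\eps+2n\Lambda+\frac{4n\theta}\kappa+Bn^2\le\frac{6n}\eps+\frac{n\theta}{\kappa^2}(40k+14).
\]
Since $k\le\log(\theta/\kappa^2)+3.1$, the theorem follows. \qed

\subsection{Proof of Proposition \ref{ppn:universal}}
We have $R_i(Q_{t+1})\ge(R_i(Q_t)-1)^++R_i(A_t)$. So $R_i(Q_t)$ is at least the length of a single-server queue that starts empty and receives the same arrivals. Equating the first two moments of that queue before and after one slot shows that its stationary mean is
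\[
\frac{\operatorname{Var}R_i(A_0)}{2\eps_i}+\frac{1-\eps_i}2 .
\]
The claim follows from Fatou's lemma. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
We build a block of about $n^2$ slow queues that needs almost all of the service left over by some fast queues. The tie-breaking rule makes this leftover service fluctuate by order $n$ from slot to slot. Part of it is then lost, unless many slow queues reach length two.

\emph{Step 1: the traffic.}
Let $m=4\lfloor n/12\rfloor$, so that $m\ge16$ and $3m\le n\le4m$. For $g=1,\dots,m$, \emph{gadget} $g$ consists of two inputs $i_g,i'_g$, two outputs $j_g,j'_g$, and three queues
\[
\text{first: }(i_g,j_g),\qquad\text{second: }(i'_g,j_g),\qquad\text{third: }(i'_g,j'_g).
\]
Different gadgets use different ports. Let $O$ be a set of $3m/4$ further outputs. Among the remaining ports, choose $m/4$ \emph{spare} inputs and $m/4$ spare outputs. The rates are as follows.
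\begin{itemize}
\item Each gadget queue has rate $1/4$.
\item Each \emph{block queue} $(i_g,j)$, with $j\in O$, has rate $(1-2\kappa)/m$.
\item The queues from spare inputs to spare outputs have a common rate, chosen so that the spare ports have load exactly $\rho$. This rate lies in $[\kappa/n,1/4]$.
\item Every other queue is a \emph{background queue} and has rate $\kappa/n$.
\end{itemize}
The load of $i_g$ is at most $\frac14+\frac34(1-2\kappa)+\kappa=1-\kappa/2$. An output in $O$ has load at most $1-\kappa$. All other non-spare ports have load at most $1/2+\kappa$. Also $|\lambda|\le7m/4+\kappa n\le(1-\kappa)n$. Hence $\lambda\in\mathcal H_\kappa(n,\rho)$.

\emph{Step 2: the tie-breaking rule.}
Let $Q$ be the current state, and write $(q_1,q_2,q_3)$ for the queue lengths in gadget $g$. Define
\[
\chi_g(Q)=\one\{q_1\ge1,\ q_1+q_3>q_2\},\qquad X(Q)=\sum_g\chi_g(Q).
\]
Among the maximum-weight matchings $S\le Q$, keep those that serve the fewest block queues. Among these, keep those that serve the fewest first queues. Let $S^\circ$ be the earliest of them in some fixed order.

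Call gadget $g$ \emph{disturbed} if $S^\circ$ serves a background queue at one of its four ports, or serves a block queue of length at least two at $i_g$. Call it \emph{flexible} if it is not disturbed and its state is $(0,1,1)$. In a flexible gadget $S^\circ$ serves exactly one of the second and third queues, and it could serve the other one instead.

Let $S^{(2)}$ be obtained from $S^\circ$ by serving the second queue in every flexible gadget. Define $S^{(3)}$ likewise with the third queue. Both have maximum weight. The rule selects the matching $S\in\{S^{(2)},S^{(3)}\}$ for which
\[
\big|\,\E X(Q-S+A_0)-m/4\,\big|
\]
is larger, and $S^{(2)}$ in case of equality. Here the expectation is over $A_0$ only.

We claim that in an undisturbed gadget
\begin{enumerate}
\item[(a)] the first queue is served if and only if $\chi_g(Q)=1$;
\item[(b)] at least one of the three queues is served, unless all three are empty.
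\end{enumerate}
It suffices to check this for $S^\circ$. At the ports of an undisturbed gadget, $S^\circ$ serves only gadget queues and possibly one block queue of length one.

Suppose that $\chi_g=1$ and the first queue is not served. Then $q_1+q_3\ge\max(q_2,q_3)+1$. Replace everything served at these four ports by the first queue, together with the third if it is non-empty. This either increases the weight, or keeps it and removes a block queue. Both outcomes contradict the choice of $S^\circ$.

Suppose that $\chi_g=0$ and the first queue is served. Then $q_2\ge q_1+q_3\geq1$. Serving only the second queue in this gadget loses no weight, keeps the same block queues, and removes a first queue. This is again a contradiction, and (a) is proved.

For (b), suppose that none of the three queues is served. Then $q_2=q_3=0$, since otherwise one more queue could be added. By (a) we have $\chi_g=0$, so $q_1=0$ too.

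\emph{Step 3: stationary balance.}
In the rest of the proof the chain is stationary (Subsection \ref{sub:markov}). Each queue has a finite mean, so it is served at its arrival rate. Let $T$ be the number of packets in block queues, and $d$ the number of disturbed gadgets.

For a single queue with length $q$, service $s$ and arrival $\alpha$, the quantity $(q-1)^+$ changes in one slot by $\alpha\one\{q-s\ge1\}-s\one\{q\ge2\}$. This change has mean zero. So a block queue is served at length two or more with probability at most $\E q/m$. Background packets are served at total rate at most $\kappa n$, and each of them disturbs at most two gadgets. Therefore
\begin{equation}\label{eq:d}
\E d\le2\kappa n+\frac{\E T}m .
\end{equation}

Let $H$ and $L$ be the numbers of first queues and of block queues served in a slot. Then $\E H=m/4$ and $\E L=(1-2\kappa)\,3m/4$. The outputs in $O$ impose $L\le3m/4$, and the inputs $i_g$ impose $H+L\le m$. Hence $(H-m/4)^+\le3m/4-L$, and
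\[
\E\big|H-m/4\big|=2\,\E\big(H-m/4\big)^+\le3\kappa m .
\]
By (a), $|H-X(Q)|\le d$. So
\begin{equation}\label{eq:Xupper}
\E\big|X(Q)-m/4\big|\le3\kappa m+\E d .
\end{equation}

\emph{Step 4: the rule forces fluctuations.}
Consider a flexible gadget. Serving its second queue leaves the state $(0,0,1)$. In the next slot $\chi_g=1$ exactly when the first queue receives a packet, which has probability $1/4$. Serving its third queue leaves $(0,1,0)$. In that case $\chi_g=1$ exactly when the first and third queues receive a packet and the second does not, which has probability $3/64$.

Let $F$ be the number of flexible gadgets. The two values of $\E X(Q-S+A_0)$ compared by the rule thus differ by $13F/64$. The selected one is at distance at least $13F/128$ from $m/4$. By stationarity and Jensen's inequality,
\begin{equation}\label{eq:Xlower}
\E\big|X(Q)-m/4\big|\ge\frac{13}{128}\,\E F .
\end{equation}

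Gadget packets are served at total rate $3m/4$. By (b), the mean number of empty gadgets is therefore at least $m/4-\E d$. An empty gadget moves to the state $(0,1,1)$ with probability $3/64$. Hence
\[
\E F\ge\frac3{64}\Big(\frac m4-\E d\Big)-\E d\ge\frac{3m}{256}-2\,\E d .
\]
With \eqref{eq:Xlower}, this gives $\E|X(Q)-m/4|\ge m/1000-\E d$. Comparing with \eqref{eq:Xupper} and using \eqref{eq:d} and $n\le4m$,
\[
\frac m{1000}\le3\kappa m+2\,\E d\le19\kappa m+\frac{2\,\E T}m .
\]
As $\kappa=10^{-5}$, we conclude that $\E T\ge40\kappa m^2\ge\kappa n^2$.

Finally, all rates at a spare input are at most $1/4$. By Proposition \ref{ppn:universal}, such an input holds at least $3\rho/(8\eps)$ packets on average. There are at least $n/16$ spare inputs, so together they hold at least $n/(50\eps)$. None of their queues is a block queue, and the two bounds add up. \qed

\end{document}
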